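\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tc}{\overline{\mathcal{T}}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Poisson kernel expansion on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fourier inversion and Plancherel formulas of
Anantharaman and Sabri for Schr\"odinger operators on trees. At a complex
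energy, the resolvent identity is already an expansion in Poisson kernels,
with respect to a positive measure on the vertices. As the energy approaches
the real axis, this measure escapes to the boundary of the tree, and its weak
limit is the Plancherel measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the result}
This note concerns eigenfunction expansions in the absolutely continuous
spectrum of a Schr\"odinger operator on a tree. Its aim is to derive the main
theorem of Anantharaman and Sabri \cite[Theorem 3.8]{AS} directly from the
resolvent identity.

Throughout, $\T$ is a tree of bounded degree, identified with its set of
vertices, and $o\in\T$ is a fixed origin. Leaves are allowed. For an arbitrary
potential $V:\T\to\R$, the operator
\[
(H\psi)(v)=\sum_{w\sim v}\psi(w)+V(v)\psi(v)
\]
is self-adjoint on $\{\psi\in\ell^2(\T):V\psi\in\ell^2(\T)\}$. We write
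$\gamma=E+i\eta$ for a point of the open upper half-plane $\C^+$, and
$G(v,w;\gamma)=\langle\delta_v,(H-\gamma)^{-1}\delta_w\rangle$ for the Green
function. Here $\langle f,g\rangle=\sum_v\overline{f(v)}g(v)$; we keep this
notation when one function is arbitrary and the other has finite support.

To almost every energy $E$, the paper \cite{AS} attaches generalized
eigenfunctions $P_{E,\xi}$, called Poisson kernels and indexed by the boundary
$\partial\T$, together with an explicit positive measure $\nu_E$ on
$\partial\T$. It proves that if the spectrum is purely absolutely continuous in
$I$, then every bounded Borel function $F$ on $I$ satisfies
\begin{equation}\label{eq:goal}
F(H)(v,w)=\int_I\int_{\partial\T}F(E)\,P_{E,\xi}(v)\overline{P_{E,\xi}(w)}
\,\dd\nu_E(\xi)\,\dd E\,.
\end{equation}
Theorem~\ref{thm:main} below is this result, including the inversion and trace
formulas, with the same hypotheses, the same kernel and the same measure.

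The idea is to let the index of the Poisson kernel run over the vertices as
well as the boundary. The resolvent identity then reads
\[
\frac1\pi\Im G(v,w;\gamma)
=\int_{\T}P_{\gamma,x}(v)\overline{P_{\gamma,x}(w)}\,\dd\nu_\gamma(x)\,,
\qquad
\nu_\gamma(\{x\})=\frac{\eta}{\pi}\,|G(x,o;\gamma)|^2\,.
\]
As $\eta\downarrow0$, the left side tends to the spectral density. On the
right, the integrand converges uniformly, and the mass of each vertex tends to
zero. What remains is an integral over $\partial\T$, and this gives
\eqref{eq:goal}.

\subsection{Background on boundary expansions}
Boundary representations of eigenfunctions on trees go back to Cartier
\cite{Car}; see \cite{PW} for a general version with complex eigenvalues.
Spectral expansions in Poisson kernels were developed by Aomoto \cite{Ao} for
asymptotic trees, and by Fig\`a-Talamanca and Steger \cite{FTS} for anisotropic
random walks. Colin de Verdi\`ere and Truc \cite{CT} treat finite perturbations
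of a regular tree. They too use the resolvent identity, combined with the
Lippmann--Schwinger equation and the Plancherel formula of the unperturbed tree.

For a general tree and potential, the only earlier proof of \eqref{eq:goal}
known to us is that of \cite{AS}. It starts from a list of recursive identities
for the Green function. It then represents every generalized eigenfunction by a
finitely additive measure on $\partial\T$, applies this to
$\Im G(o,\cdot\,;E+i0)$, and finds by computation that the resulting measure is
positive. Finally it moves the origin to $v$, and determines how both the
kernel and the measure change.

None of these steps is needed here. Our measure is additive and positive because
it is a limit of positive measures. The origin never moves, because the
resolvent identity treats $v$ and $w$ together. In particular we neither use nor
reprove the representation theorem \cite[Theorem 3.3]{AS}, which has its own
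interest. The results we quote are the spectral theorem and Fatou's theorem, as
in \cite{AS}, and the weak compactness of bounded sets of measures on a compact
metric space, which replaces the measure extension theorem used there.

The individual ingredients are not new. Formula \eqref{eq:ward} is the familiar
Ward identity, and \eqref{eq:branch} is the usual factorization of the Green
function on a tree; see e.g.\ \cite{FTS,Kl}. The quantity in \eqref{eq:mass} is
the current through an edge, whose conservation is exploited by Aizenman, Sims
and Warzel \cite{ASW}. Producing a boundary measure from weighted point masses
that escape to infinity is Patterson's device \cite{Pat}. The passage from the
spectral density to Theorem~\ref{thm:main} is routine and follows \cite{AS}. Our
contribution is the observation that Patterson's device, applied to the Ward
identity, constructs $\nu_E$ and proves the expansion in a single step.

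\section{The Green function}

Let $\mu_{v,w}(J)=\langle\delta_v,\chi_J(H)\delta_w\rangle$ for Borel
$J\subseteq\R$. Since $H$ commutes with complex conjugation, so does
$\chi_J(H)$. Hence $\mu_{v,w}$ is real and equal to $\mu_{w,v}$, and
\begin{equation}\label{eq:sym}
G(v,w;\gamma)=\int_\R\frac{\dd\mu_{v,w}(t)}{t-\gamma}=G(w,v;\gamma)\,.
\end{equation}
We use this symmetry without further mention.

Write $[o,x]$ for the set of vertices on the geodesic from $o$ to $x$. The
\emph{parent} of $y\ne o$ is its neighbor in $[o,y]$, and the \emph{branch} at
$y$ is $\T_y=\{x\in\T:y\in[o,x]\}$. Let $H_y$ be the Schr\"odinger operator of
the tree $\T_y$ with potential $V|_{\T_y}$. If $u$ is the parent of $y$, put
\[
g_y^\gamma=(H_y-\gamma)^{-1}\delta_y\in\ell^2(\T_y)
\qquad\text{and}\qquad
\zeta_u^\gamma(y)=-g_y^\gamma(y)\,.
\]

\begin{lem}\label{lem:green}
Let $\gamma=E+i\eta\in\C^+$, let $v,w\in\T$, and let $y\ne o$ have parent $u$.
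Then
\begin{equation}\label{eq:ward}
\Im G(v,w;\gamma)=\eta\sum_{x\in\T}G(x,v;\gamma)\overline{G(x,w;\gamma)}
\qquad\text{and}\qquad
\Im g_y^\gamma(y)=\eta\,\|g_y^\gamma\|^2\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:branch}
G(x,v;\gamma)=-g_y^\gamma(x)\,G(u,v;\gamma)
\qquad\text{if }x\in\T_y\text{ and }v\notin\T_y\,.
\end{equation}
\end{lem}

\begin{proof}
As $\mu_{w,v}$ is real, the spectral theorem gives
\[
\Im G(v,w;\gamma)=\int_\R\frac{\eta\,\dd\mu_{w,v}(t)}{|t-\gamma|^2}
=\eta\,\big\langle(H-\gamma)^{-1}\delta_w,(H-\gamma)^{-1}\delta_v\big\rangle\,.
\]
This is the first identity. The second is the same one for $H_y$, with $v=w=y$.

Now let $v\notin\T_y$, and let $h$ be the restriction of $G(\cdot,v;\gamma)$ to
$\T_y$, which lies in the domain of $H_y$. The function
$(H-\gamma)G(\cdot,v;\gamma)=\delta_v$ vanishes on $\T_y$, and $\{u,y\}$ is the
only edge leaving $\T_y$. Thus $(H_y-\gamma)h=-G(u,v;\gamma)\,\delta_y$, which
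gives \eqref{eq:branch}.
\end{proof}

To reach real energies we use Fatou's theorem in two standard forms; see e.g.\
\cite{Jak}. Write $m(E+i0)=\lim_{\eta\downarrow0}m(E+i\eta)$. ``Almost every''
always refers to Lebesgue measure.
\begin{enumerate}[(F1)]
\item If $m:\C^+\to\C^+$ is holomorphic, then $m(E+i0)$ exists and is finite for
almost every $E$. Since this also applies to $-1/m$, the limit is almost
everywhere non-zero.
\item If $m(\gamma)=\int(t-\gamma)^{-1}\,\dd\mu(t)$ for a finite real Borel
measure $\mu$, then $m(E+i0)$ exists and is finite for almost every $E$, and
$\pi^{-1}\Im m(E+i0)$ is the density of the absolutely continuous part of $\mu$.
\end{enumerate}

\begin{lem}\label{lem:limits}
We have $G(o,v;\gamma)\ne0$ for all $v\in\T$ and $\gamma\in\C^+$. Almost every
$E$ belongs to the Borel set $\fS$ of energies such that, for all $v,w\in\T$, the
limit $G(v,w;E+i0)$ exists in $\C$ and $G(o,v;E+i0)\ne0$.
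\end{lem}

\begin{proof}
Each limit exists almost everywhere by \eqref{eq:sym} and (F2). If $y$ has
parent $u$, then \eqref{eq:branch} gives
\begin{equation}\label{eq:step}
G(o,y;\gamma)=\zeta_u^\gamma(y)\,G(o,u;\gamma)\,.
\end{equation}
So, up to sign, $G(o,v;\gamma)$ is the product of $G(o,o;\gamma)$ and finitely
many factors $g_y^\gamma(y)$. Each of these maps $\C^+$ holomorphically to
$\C^+$ by \eqref{eq:ward}. We conclude by (F1), since $\T$ is countable.
\end{proof}

For $E\in\fS$, the limits $\zeta_u^{E+i0}(y)$ exist by \eqref{eq:step}, and we
set
\[
\Psi_{E,v}(w)=\frac1\pi\Im G(v,w;E+i0)\,.
\]

\section{The Poisson kernel and the boundary measure}

The \emph{boundary} $\partial\T$ consists of the infinite non-backtracking paths
$\xi$ issued from $o$. We write $[o,\xi]$ for the set of vertices of $\xi$, and
put
\[
\Tc=\T\cup\partial\T\,,\qquad
\partial\T_y=\{\xi\in\partial\T:y\in[o,\xi]\}\,,\qquad
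\Tc_y=\T_y\cup\partial\T_y\,.
\]
We give $\Tc$ its usual topology, by identifying $x\in\Tc$ with the indicator
function of $[o,x]$ in $\{0,1\}^{\T}$. A pointwise limit of geodesics from $o$ is
a finite or infinite geodesic from $o$, so $\Tc$ is a compact metrizable space.
Each $\Tc_y$ is open and closed. So is each singleton $\{u\}$ with $u\in\T$,
since it is obtained from $\Tc_u$ by removing finitely many sets $\Tc_y$.

For $v\in\T$ and $x\in\Tc$, let $v\wedge x$ be the last vertex that $[o,v]$
shares with $[o,x]$. The \emph{Poisson kernel} is
\begin{equation}\label{eq:poisson}
P_{\gamma,x}(v)=\frac{G(v\wedge x,v;\gamma)}{G(o,v\wedge x;\gamma)}\,.
\end{equation}
For $E\in\fS$, we define $P_{E,x}(v)$ by the same formula at $\gamma=E+i0$. When
$x\in\partial\T$, these are the kernels of \cite{AS}.

\begin{lem}\label{lem:poisson}
Fix $v\in\T$.
\begin{enumerate}[\rm (a)]
\item For $x\in\T$ and $\gamma\in\C^+$, we have
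$G(x,v;\gamma)=P_{\gamma,x}(v)\,G(x,o;\gamma)$.
\item For $E\in\fS$, the functions $x\mapsto P_{E+i\eta,x}(v)$ are continuous on
$\Tc$, and converge uniformly to $x\mapsto P_{E,x}(v)$ as $\eta\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u=v\wedge x$. If $x=u$, this is \eqref{eq:poisson}. Otherwise, let $y$
be the vertex following $u$ in $[o,x]$. The branch $\T_y$ contains $x$, but
neither $v$ nor $o$. Using \eqref{eq:branch} twice,
\[
G(x,v;\gamma)=-g_y^\gamma(x)\,G(u,v;\gamma)
=-g_y^\gamma(x)\,G(u,o;\gamma)\,P_{\gamma,x}(v)
=G(x,o;\gamma)\,P_{\gamma,x}(v)\,.
\]

(b) The kernel depends on $x$ only through $v\wedge x$, which is a locally
constant function of $x$ with values in the finite set $[o,v]$. For each of these
values, the quotient \eqref{eq:poisson} converges by the definition of $\fS$.
\end{proof}

The next proposition contains the main step.

\begin{prp}\label{prp:key}
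For every $E\in\fS$, there is a unique finite positive Borel measure $\nu_E$ on
$\partial\T$ such that
\begin{equation}\label{eq:nu}
\nu_E(\partial\T)=\Psi_{E,o}(o)\qquad\text{and}\qquad
\nu_E(\partial\T_y)=\frac1\pi\,|G(o,u;E+i0)|^2\,|\Im\zeta_u^{E+i0}(y)|
\end{equation}
whenever $y\neq o$ has parent $u$. For all $v,w\in\T$, it satisfies
\begin{equation}\label{eq:key}
\Psi_{E,v}(w)=\int_{\partial\T}P_{E,\xi}(v)\overline{P_{E,\xi}(w)}
\,\dd\nu_E(\xi)\,.
\end{equation}
\end{prp}

\begin{proof}
For $\gamma=E+i\eta$, let $\nu_\gamma$ be the measure on $\Tc$ which gives mass
$\frac\eta\pi|G(x,o;\gamma)|^2$ to each vertex $x$, and no mass to $\partial\T$.
By \eqref{eq:ward} and Lemma~\ref{lem:poisson}(a),
\begin{equation}\label{eq:complex}
\frac1\pi\Im G(v,w;\gamma)
=\int_{\Tc}P_{\gamma,x}(v)\overline{P_{\gamma,x}(w)}\,\dd\nu_\gamma(x)\,.
\end{equation}
In particular $\nu_\gamma(\Tc)=\frac1\pi\Im G(o,o;\gamma)$. If $y$ has parent
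$u$, then \eqref{eq:branch} and \eqref{eq:ward} give
\begin{equation}\label{eq:mass}
\nu_\gamma(\Tc_y)=\frac\eta\pi\,|G(o,u;\gamma)|^2\,\|g_y^\gamma\|^2
=\frac1\pi\,|G(o,u;\gamma)|^2\,|\Im\zeta_u^\gamma(y)|\,.
\end{equation}

The total mass stays bounded as $\eta\downarrow0$, and $\Tc$ is compact. So along
some sequence $\eta_n\downarrow0$, the measures $\nu_{E+i\eta_n}$ converge weakly
to a finite positive measure $\nu_E$ on $\Tc$. The mass of any open and closed
set passes to the limit. For a vertex $x$, this gives
\[
\nu_E(\{x\})=\lim_{n\to\infty}\frac{\eta_n}{\pi}\,|G(x,o;E+i\eta_n)|^2=0\,,
\]
so $\nu_E$ is carried by $\partial\T$. For the sets $\Tc$ and $\Tc_y$, it gives
\eqref{eq:nu}. By Lemma~\ref{lem:poisson}(b), the integrands in
\eqref{eq:complex} are continuous and converge uniformly, so \eqref{eq:complex}
becomes \eqref{eq:key} in the limit.

Finally, any two of the sets $\partial\T_y$ are nested or disjoint, and these
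sets generate the Borel $\sigma$-algebra of $\partial\T$. Hence \eqref{eq:nu}
determines $\nu_E$.
\end{proof}

The values \eqref{eq:nu} are those which define the measure of
\cite[Lemma 3.7]{AS}, so the two measures coincide. It remains to integrate over
the energy. Functions on a set $I\subseteq\R$ are extended by zero, and the null
set $\R\setminus\fS$ is ignored in all integrals.

\begin{thm}[Anantharaman--Sabri]\label{thm:main}
Let $I\subseteq\R$ be a Borel set in which the spectrum of $H$ is purely
absolutely continuous, and let $F:I\to\C$ be bounded and Borel.
\begin{enumerate}[\rm (i)]
\item For all $v,w\in\T$,
\[
F(H)(v,w)=\int_IF(E)\Psi_{E,v}(w)\,\dd E
=\int_I\int_{\partial\T}F(E)P_{E,\xi}(v)\overline{P_{E,\xi}(w)}
\,\dd\nu_E(\xi)\,\dd E\,.
\]
\item If $f:\T\to\C$ is finitely supported and $v\in\T$, then
\begin{align*}
[F(H)f](v)&=\int_IF(E)\,\langle\overline f,\Psi_{E,v}\rangle\,\dd E\\
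&=\int_I\int_{\partial\T}F(E)P_{E,\xi}(v)\,\langle P_{E,\xi},f\rangle
\,\dd\nu_E(\xi)\,\dd E\,.
\end{align*}
\item If $K:\T\times\T\to\C$ is a finitely supported kernel, then
\[
\tr[F(H)K]=\int_I\int_{\partial\T}F(E)\,\langle P_{E,\xi},KP_{E,\xi}\rangle
\,\dd\nu_E(\xi)\,\dd E\,.
\]
\end{enumerate}
In particular, with $\widehat f_\xi(E)=\langle P_{E,\xi},f\rangle$, all finitely
supported $f,g$ satisfy the Plancherel formula
\[
\langle f,F(H)g\rangle=\int_I\int_{\partial\T}F(E)\,
\overline{\widehat f_\xi(E)}\,\widehat g_\xi(E)\,\dd\nu_E(\xi)\,\dd E\,.
\]
\end{thm}

\begin{proof}
By the spectral theorem, $F(H)(v,w)=\int_IF\,\dd\mu_{v,w}$. On $I$, the measure
$\mu_{v,w}$ is absolutely continuous by hypothesis, and its density is
$\Psi_{E,v}(w)$ by (F2). Together with \eqref{eq:key}, this proves (i). Note that
the kernel and the measure depend measurably on $E$, by \eqref{eq:poisson} and
\eqref{eq:nu}. The double integral converges absolutely by Cauchy--Schwarz, since
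\eqref{eq:key} gives
$\iint|P_{E,\xi}(v)|^2\,\dd\nu_E\,\dd E=\int\Psi_{E,v}(v)\,\dd E\le1$.

The other formulas are finite linear combinations of (i). For (ii), multiply by
$f(w)$ and sum over $w$. For (iii), multiply by $K(w,v)$ and sum over $v$ and
$w$. The Plancherel formula is the case $K(w,v)=g(w)\overline{f(v)}$.
\end{proof}

\begin{rem}
The proof did not use that $P_{E,\xi}$ is a generalized eigenfunction, but this
follows at once. Given $v\in\T$, choose $x\in[o,\xi]$ with $d(o,x)>d(o,v)+1$. At
$v$ and at its neighbors, Lemma~\ref{lem:poisson}(a) gives
$P_{\gamma,\xi}=P_{\gamma,x}=G(\cdot,x;\gamma)/G(o,x;\gamma)$. Since $v\ne x$, we
get $[(H-\gamma)P_{\gamma,\xi}](v)=0$. Letting $\eta\downarrow0$ yields
$HP_{E,\xi}=EP_{E,\xi}$ pointwise, for all $E\in\fS$ and $\xi\in\partial\T$.
\end{rem}

\begin{rem}
The argument also covers edge weights, as considered in \cite[Remark 3.9]{AS}.
Let $(H\psi)(v)=\sum_{w\sim v}p(v,w)\psi(w)+V(v)\psi(v)$, where $p$ is real,
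symmetric and non-zero on every edge, and assume that $H$ is essentially
self-adjoint on finitely supported functions. Deleting the edge $\{u,y\}$ is a
bounded perturbation, which splits off $H_y$ as a self-adjoint direct summand.
The right side of \eqref{eq:branch} acquires the factor $p(u,y)$, and this factor
cancels in Lemma~\ref{lem:poisson}(a). If we set
$\zeta_u^\gamma(y)=-p(u,y)g_y^\gamma(y)$, the only change in
Proposition~\ref{prp:key} and Theorem~\ref{thm:main} is a factor $|p(u,y)|$ in
the formula for $\nu_E(\partial\T_y)$.
\end{rem}

\end{document}
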